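\documentclass[]{amsart}

\usepackage{cite}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\norma[1]{\left\|#1\right\|}
\newcommand\inter[1]{\langle#1\rangle}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{{\mathcal F}}

\begin{document}

\title[Small amplitude breathers: a short proof]
{A short proof of existence and continuous approximation\\
of small amplitude breathers in Klein--Gordon lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{34C25, 37K60, 65N06.}

\keywords{Breathers, Klein--Gordon lattices, continuum limit, finite
  differences, duality.}

\begin{abstract}
We give a short proof of the theorem of Bambusi, Paleari and Penati on
Klein--Gordon lattice breathers close to the ground state of the
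nonlinear Schr\"odinger equation. One estimate for the discrete
Laplacian controls both the defect of the approximate breather and, by
duality, the inverse of the linearized operator. A single contraction
then produces the breathers. The proof also gives a smaller error,
optimal in the $H^2([0,T];\ell^2)$ norm, and covers all energy
subcritical powers in dimensions one, two and three.
\end{abstract}

\maketitle


\section{Introduction}
\label{s.i}

This paper gives a direct proof of the main theorem of Bambusi,
Paleari and Penati \cite{BPP10}. That theorem provides $2^n$ families
of small breathers of a Klein--Gordon (KG) lattice in dimension
$n=1,2$, namely the Sievers--Takeno, Page and hybrid modes. It also
bounds their distance from the ground state of the nonlinear
Schr\"odinger equation (NLS).

The only earlier proof we know of takes two papers. Bambusi and Penati
\cite{BamP10} first continue the ground state to constrained minima of
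the energy of the discrete NLS (dNLS), comparing the discrete and
continuous functionals in the $C^2$ topology by finite elements. In
\cite{BPP10} a Lyapunov--Schmidt reduction then turns the KG lattice
into a perturbation of the dNLS, and the minima are continued once
more. The implicit function theorem is used three times, and discrete
Sobolev inequalities are needed to pass between the $\ell^2$ norm and
an energy norm.

We keep from these works the scaling, the use of reflection symmetry
and the separation of the first time harmonic from the others. The
rest is replaced by two observations. The first is that the discrete
Laplacian of mesh $\mu$ is accurate to \emph{second} order, whereas
the finite element estimates are of first order. The correction to the
rescaled approximate breather is therefore $O(\mu^{2-n/2})$ in the
plain $\ell^2$ norm. This quantity tends to zero, and the $\ell^2$
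norm dominates the supremum, so the nonlinearity can be estimated site
by site and no energy norm is needed. The second observation is that
evaluation at the lattice points commutes with multiplication by a
potential. Because of this, the same second order estimate transfers
the invertibility of the linearized NLS operator to the lattice. We
thus solve just one nonlinear equation, and never construct a solution
of the dNLS. Apart from textbook analysis, the only result we quote is
the classical existence and non-degeneracy of the ground state on
$\R^n$, which is also the starting point of \cite{BamP10}.

The tools come from numerical analysis. That consistency and linear
stability give a solution of a nonlinear difference scheme is a
standard principle, see Keller \cite{Kel75}. Our stability proof adapts
the Aubin--Nitsche duality argument, as used by Schatz \cite{Sch74}
for indefinite problems. It relies on Shannon interpolation, which was
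applied to dNLS solitary waves by Bernier and Faou \cite{BerF19}. The
resulting bound is closely related to the norm resolvent convergence
of discrete Schr\"odinger operators proved by Nakamura and Tadano
\cite{NakT21}.

Among related existence results, Jenkinson and Weinstein \cite{JenW16}
construct on-site and off-site states of the cubic dNLS for $n\le3$,
with expansions in powers of $\mu^2$, by a Lyapunov--Schmidt reduction
in Fourier space. Pelinovsky, Penati and Paleari \cite{PPP20} obtain
KG breathers from a given non-degenerate dNLS soliton in a different
regime, where the coupling tends to zero with the amplitude. Older
constructions start from the anti-continuum limit \cite{MacA94} or, in
one dimension, use spatial dynamics \cite{Jam03}.


\section{Main result}
\label{s.mr}

The lattice is
\begin{equation}
\label{e.KG}
\ddot q_j = a(\Delta q)_j - q_j+\beta|q_j|^{2p}q_j \, ,\qquad
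(\Delta q)_j := \sum_{|k-j|=1}(q_k-q_j)\, ,\qquad j\in\Z^n .
\end{equation}
Multiplying $q$ by a constant changes $\beta>0$ at will. We choose
\begin{equation}
\label{e.beta}
\beta:=\frac{\pi a}{c_1}\, ,\qquad
c_1:=\int_0^{2\pi}|\cos t|^{2p+2}\,dt\, .
\end{equation}

Let $\Delta_c$ be the Laplacian of $\R^n$. The following facts are
classical \cite{BerL83,Kwo89,Wei85}; a short proof of the last one is
in \cite[Lemma~2.1]{CGNT07}.

\begin{theorem}
\label{t.gs}
Let $\lambda>0$, $p>0$ and $(n-2)p<2$. The equation
\begin{equation}
\label{e.NLS}
-\Delta_c\psi_c+\lambda\psi_c=\psi_c^{2p+1}
\end{equation}
has a unique positive radial solution $\psi_c\in H^1(\R^n)$. It is
smooth, decreasing in $|x|$ and exponentially decaying. The kernel in
$H^2(\R^n)$ of
\[
L:=\lambda-\Delta_c-U\, ,\qquad U:=(2p+1)\psi_c^{2p}\, ,
\]
is spanned by $\partial_1\psi_c,\dots,\partial_n\psi_c$.
\end{theorem}

We fix any $\lambda>0$. For $p<2/n$, the energy minimizer of unit mass
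used in \cite{BPP10} is obtained by taking $\lambda$ equal to its
Lagrange multiplier. For small $\mu>0$ and for each of the $2^n$
vectors $\theta\in\{0,\frac12\}^n$, the reference solution is
\begin{equation}
\label{e.ref}
\Psi^\theta_j(t):=\mu^{\frac1p}\cos(\omega t)\,
\psi_c\big(\mu(j+\theta)\big)\, ,\qquad
\omega:=\sqrt{1-m\mu^2}\, ,\qquad m:=a\lambda\, .
\end{equation}

\begin{theorem}
\label{t.main}
Let $n\in\{1,2,3\}$, $0<a<2/n$, $p>0$ and $(n-2)p<2$. There are
$\mu^*,C>0$ such that, for $0<\mu<\mu^*$ and
$\theta\in\{0,\frac12\}^n$, equation \eqref{e.KG} has a real periodic
solution $q^\theta\in H^2([0,T];\ell^2)$, of period $T=2\pi/\omega$,
with
\begin{equation}
\label{e.est}
\norma{q^\theta-\Psi^\theta}_{H^2([0,T];\ell^2)}
+\sup_{t,j}\big|q^\theta_j(t)-\Psi^\theta_j(t)\big|
\le C\mu^{\frac1p-\frac n2+2}\, .
\end{equation}
These $2^n$ solutions are distinct, even up to translations of the
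lattice and of time.
\end{theorem}

\begin{remark}
The theorem of \cite{BPP10} is the case $n\le2$, $0<a<\frac12$,
$\frac12\le p<\frac2n$, with the smaller exponents
$\frac1p-\frac n2+1$ and $\frac1p-\frac n2+\frac32$ for the two terms
of \eqref{e.est}. Our exponent is optimal for the first term, see
Appendix~\ref{a.norm}.
\end{remark}

\begin{remark}
\label{r.norm}
The normalization printed in \cite{BPP10} is $\beta=1/c_1$, which
misses a factor $\pi a$. We show in Appendix~\ref{a.norm} that the
estimates of that paper themselves force our values of $\beta$ and
$m$. For any other $\beta>0$, including $1/c_1$, Theorem~\ref{t.main}
holds once $\Psi^\theta$ is multiplied by the constant
$(\pi a/(\beta c_1))^{1/(2p)}$.
\end{remark}

Section~\ref{s.s} fixes the notation and divides the proof into steps,
which are carried out in Sections~\ref{s.first}, \ref{s.lin} and
\ref{s.eop}. Appendix~\ref{a.reg} proves an elementary regularity
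lemma on $\R^n$. Appendix~\ref{a.norm} justifies the two remarks above
and is not used in the proof.


\section{Settings and proof of Theorem \ref{t.main}}
\label{s.s}

Fix $\theta$. Throughout, $\mu\le1$ is small, and $C,c$ are positive
constants depending only on $n,p,a,\lambda$. We write $\norma\cdot$
and $\inter{\cdot,\cdot}$ for the usual norm and scalar product of
$\ell^2$, and put
\[
x_j:=\mu(j+\theta)\, ,\qquad (Sf)_j:=f(x_j)\, ,\qquad
\Delta_\mu:=\mu^{-2}\Delta\, .
\]
Let $\ell^2_\theta$ be the space of real $v\in\ell^2$ with
$v_j=v_{-j-2\theta}$. It is invariant under $\Delta$. Since
$x_{-j-2\theta}=-x_j$, the sequence $Sf$ has this symmetry whenever
$f$ is even, that is $f(-x)=f(x)$.

For $k=0,2$, let $X_k$ be the space of functions
\[
u(t)=\sum_{l=1,3,5,\dots}u^{(l)}\cos(lt)\, ,\qquad
u^{(l)}\in\ell^2_\theta\, ,\qquad
\norma u_{X_k}^2:=\sum_l l^{2k}\|u^{(l)}\|^2<\infty\, .
\]
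Thus $X_0$ consists of the $\ell^2_\theta$-valued functions such that
$u(-t)=u(t)=-u(t+\pi)$ and
$\norma u_{X_0}^2=\frac1\pi\int_0^{2\pi}\norma{u(t)}^2dt$ is finite.
The norm of $X_2$ is equivalent to that of $H^2([0,2\pi];\ell^2)$, and
by the Cauchy--Schwarz inequality
\begin{equation}
\label{e.sup}
\sup_{t,j}|u_j(t)|\le\sum_l\|u^{(l)}\|\le2\norma u_{X_2}\, .
\end{equation}
We use the orthogonal projections $\Pi u:=u^{(1)}\cos t$ and
$\Pi^\perp:=1-\Pi$.

\subsection{The rescaled equation}

Put $q(t)=\mu^{1/p}u(\omega t)$. Then \eqref{e.KG} becomes
\begin{equation}
\label{e.AN}
Au=N(u)\, ,\qquad
A:=\frac{\omega^2\partial_{tt}+1-a\Delta}{a\mu^2}\, ,\qquad
N(s):=\frac\pi{c_1}|s|^{2p}s\, ,
\end{equation}
where $N$ acts pointwise in $(t,j)$. The function $N$ is odd and
$C^1$, so by \eqref{e.sup} it maps $X_2$ into $X_0$. On the $l$-th
harmonic, $A:X_2\to X_0$ acts as
\[
A_l=\frac{1-\omega^2l^2-a\Delta}{a\mu^2}\, ;\qquad\text{in particular}
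\quad A_1=\lambda-\Delta_\mu\, .
\]
The reference solution corresponds to $u^0:=\psi\cos t$, where
$\psi:=S\psi_c$. Multiplication by $W:=N'(u^0)$ is a bounded operator
on $X_0$, uniformly in $\mu$. The definition of $c_1$ gives, for
$v\in\ell^2_\theta$,
\begin{equation}
\label{e.proj}
\Pi N(u^0)=\psi^{2p+1}\cos t\, ,\qquad
\Pi W(v\cos t)=(SU)\,v\cos t\, .
\end{equation}

\subsection{Steps of the proof}

\subsubsection*{Step 0: Reformulation}
For $u=u^0+z$, equation \eqref{e.AN} is equivalent to
\begin{equation}
\label{e.fix}
Mz=G(z)\, ,\qquad M:=A-\Pi W\, ,\qquad
G(z):=N(u^0+z)-Au^0-\Pi Wz\, .
\end{equation}
We subtract $\Pi W$ instead of $W$ so that $M$ is triangular.

\subsubsection*{Step 1: First harmonic}
By \eqref{e.proj}, the diagonal block of $M$ on the first harmonic is
\[
L_\mu:=\lambda-\Delta_\mu-SU\ :\ \ell^2_\theta\to\ell^2_\theta\, .
\]
Its inverse is bounded uniformly in $\mu$ (Proposition~\ref{p.stab}).

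\subsubsection*{Step 2: Linear equation}
On the other harmonics the inverse of $A$ is $O(\mu^2)$. Together with
Step~1, this gives a bound for $M^{-1}$ (Proposition~\ref{p.M}).

\subsubsection*{Step 3: Contraction}
The map $M^{-1}G$ is a contraction of a ball of $X_2$ whose radius
does not depend on $\mu$, and it moves the origin by $O(\mu^{2-n/2})$
(Section~\ref{s.eop}).


\section{The first harmonic}
\label{s.first}

We write $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$. The symbol of
$-\Delta_\mu$ is
\[
\sigma(\xi):=\frac4{\mu^2}\sum_{k=1}^n\sin^2\frac{\mu\xi_k}2\, .
\]

\begin{lemma}
\label{l.cons}
For every $h\in H^4(\R^n)$,
\begin{equation}
\label{e.cons}
\norma{Sh}\le C\mu^{-\frac n2}\norma h_{H^4}\, ,\qquad
\norma{\Delta_\mu Sh-S\Delta_ch}\le C\mu^{2-\frac n2}\norma h_{H^4}\, .
\end{equation}
\end{lemma}

\begin{proof}
Since $n\le3$, the Sobolev embedding on the unit cubes centered at the
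points of $\Z^n$ gives
$\sum_j|F(j)|^2\le C\norma F_{H^2}^2\le C\norma{(1-\Delta_c)F}_{L^2}^2$.
Taking $F(y)=f(\mu(y+\theta))$, we get
\begin{equation}
\label{e.samp}
\norma{Sf}\le C\mu^{-\frac n2}\norma{(1-\mu^2\Delta_c)f}_{L^2}\, ,
\qquad f\in H^2(\R^n)\, .
\end{equation}
This contains the first inequality. Next,
$\Delta_\mu Sh-S\Delta_ch=Sf$ with $\hat f=(|\xi|^2-\sigma)\hat h$. As
$0\le y^2-4\sin^2(y/2)\le\min(y^2,y^4)$ for all real $y$,
\[
0\le|\xi|^2-\sigma\le\min\big(|\xi|^2,\mu^2|\xi|^4\big)\, ,
\qquad\text{hence}\qquad
(1+\mu^2|\xi|^2)(|\xi|^2-\sigma)\le2\mu^2|\xi|^4\, .
\]
The second inequality follows from \eqref{e.samp} and Plancherel's
theorem.
\end{proof}

The kernel of $L$ consists of odd functions. The Fredholm alternative
and elliptic regularity therefore give the next lemma; the details are
in Appendix~\ref{a.reg}.

\begin{lemma}
\label{l.reg}
The ground state $\psi_c$ belongs to $H^4(\R^n)$. For every even
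$g\in H^2(\R^n)$ there is an even $h\in H^4(\R^n)$ with $Lh=g$ and
$\norma h_{H^4}\le C\norma g_{H^2}$.
\end{lemma}

\begin{proposition}
\label{p.stab}
For small $\mu$, the operator $L_\mu$ is invertible on $\ell^2_\theta$
and $\|L_\mu^{-1}\|\le C$.
\end{proposition}

\begin{proof}
Since $L_\mu$ is bounded and self-adjoint, it suffices to prove
$\norma{L_\mu v}\ge c$ for all $v\in\ell^2_\theta$ with $\norma v=1$.
We may assume $\norma{L_\mu v}\le1$, and then
$\norma{\Delta_\mu v}\le C$.

Let $B:=[-\pi/\mu,\pi/\mu]^n$, and define the Shannon interpolant $g$
of $v$ by
\[
\hat g(\xi):=\mu^n\,\mathbf 1_B(\xi)\sum_jv_je^{-i\xi\cdot x_j}\, .
\]
The exponentials are orthogonal in $L^2(B)$, so $Sg=v$ and
$\norma g_{L^2}=\mu^{n/2}\norma v$. The symmetry of $v$ makes $g$ real
and even. Replacing $v$ by $-\Delta_\mu v$ multiplies $\hat g$ by
$\sigma$, and $|\xi|^2\le\frac{\pi^2}4\sigma$ on $B$. Hence
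\[
\norma g_{H^2}\le C\mu^{\frac n2}\big(\norma v+\norma{\Delta_\mu v}\big)
\le C\mu^{\frac n2}\, .
\]
Lemma~\ref{l.reg} gives an even $h$ with $Lh=g$ and
$\norma h_{H^4}\le C\mu^{n/2}$. Since $S(Uh)=(SU)(Sh)$,
\[
v=SLh=L_\mu Sh+(\Delta_\mu Sh-S\Delta_ch)\, .
\]
Take the scalar product with $v$ and apply Lemma~\ref{l.cons}:
\[
1=\inter{L_\mu v,Sh}+\inter{v,\Delta_\mu Sh-S\Delta_ch}
\le C\norma{L_\mu v}+C\mu^2\, .
\]
For small $\mu$ this is the required lower bound.
\end{proof}


\section{The linear equation}
\label{s.lin}

\begin{proposition}
\label{p.M}
For small $\mu$, the operator $M:X_2\to X_0$ is invertible and
\begin{equation}
\label{e.M}
\norma{M^{-1}f}_{X_2}\le
C\big(\norma{\Pi f}_{X_0}+\mu^2\|\Pi^\perp f\|_{X_0}\big)\, .
\end{equation}
\end{proposition}

\begin{proof}
Write $z=v\cos t+w$ with $\Pi w=0$. The equation $Mz=f$ is the system
\[
Aw=\Pi^\perp f\, ,\qquad (L_\mu v)\cos t=\Pi f+\Pi Ww\, .
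\]
We have $0\le-\Delta\le4n$ and $1+4na<9$. So, for $l\ge3$ and small
$\mu$,
\[
-a\mu^2A_l\ge\omega^2l^2-1-4na
\ge\Big(\omega^2-\frac{1+4na}9\Big)l^2\ge c\,l^2\, ,
\]
and $\|A_l^{-1}\|\le C\mu^2l^{-2}$. The first equation thus has a
unique solution $w$, with
$\norma w_{X_2}\le C\mu^2\|\Pi^\perp f\|_{X_0}$. By
Proposition~\ref{p.stab} the second then has a unique solution $v$,
with $\norma v\le C(\norma{\Pi f}_{X_0}+\norma w_{X_0})$.
\end{proof}

\begin{remark}
Keeping only odd harmonics, a standard device for even potentials,
matters even when $a<\frac12$. If $n=2$ and $a\ge\frac38$, then
$4\omega^2$ lies in the spectrum $[1,1+8a]$ of $1-a\Delta$, so the
second harmonic is resonant.
\end{remark}


\section{End of the proof}
\label{s.eop}

By \eqref{e.fix}, we need a fixed point of $\F:=M^{-1}G:X_2\to X_2$.
From \eqref{e.proj} and \eqref{e.NLS},
\[
\Pi G(0)=(\Delta_\mu S\psi_c-S\Delta_c\psi_c)\cos t\, ,\qquad
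\Pi^\perp G(0)=\Pi^\perp N(u^0)\, ,
\]
and $\norma{N(u^0)}_{X_0}\le C\norma{S\psi_c}$ because $\psi_c$ is
bounded. Lemma~\ref{l.cons} with $h=\psi_c$ and \eqref{e.M} give
\begin{equation}
\label{e.F0}
\norma{\F(0)}_{X_2}\le C\mu^{2-\frac n2}\, .
\end{equation}

For $0<\delta\le1$ let $\mathcal B_\delta$ be the closed ball of
radius $\delta$ about the origin of $X_2$, and let
\[
\varepsilon(\delta):=\sup\big\{|N'(s)-N'(s')|\ :\ |s|\le\psi_c(0),\
|s-s'|\le2\delta\big\}\, .
\]
This tends to zero with $\delta$, since $N'$ is continuous. Given
$z,z'\in\mathcal B_\delta$, put $D:=N(u^0+z)-N(u^0+z')$. By
\eqref{e.sup} and the mean value theorem, at every $(t,j)$,
\begin{equation}
\label{e.D}
|D-W(z-z')|\le\varepsilon(\delta)|z-z'|\, ,\qquad |D|\le C|z-z'|\, .
\end{equation}
Since $G(z)-G(z')=\Pi\big(D-W(z-z')\big)+\Pi^\perp D$, estimate
\eqref{e.M} yields
\[
\norma{\F(z)-\F(z')}_{X_2}\le
C\big(\varepsilon(\delta)+\mu^2\big)\norma{z-z'}_{X_2}\, .
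\]
Choose first $\delta$ and then $\mu^*$ so that, for $\mu<\mu^*$, this
Lipschitz constant is at most $\frac12$ and the right side of
\eqref{e.F0} is at most $\frac\delta2$. Then $\F$ is a contraction of
$\mathcal B_\delta$ into itself, and its fixed point satisfies
\begin{equation}
\label{e.z}
\norma z_{X_2}\le2\norma{\F(0)}_{X_2}\le C\mu^{2-\frac n2}\, .
\end{equation}
The function $q^\theta(t):=\Psi^\theta(t)+\mu^{1/p}z(\omega t)$ solves
\eqref{e.KG}. As $\omega$ is close to $1$, estimate \eqref{e.est}
follows from \eqref{e.z} and \eqref{e.sup}.

It remains to see that the solutions are distinct. By \eqref{e.est},
$q^\theta(0)\neq0$ for small $\mu$, and this sequence is symmetric
about the point $-\theta$. If $q^\theta$ were a translate of
$q^{\theta'}$ with $\theta'\ne\theta$, then $q^\theta(0)$ would also be
symmetric about a point of $-\theta'+\Z^n$. Composing the two
reflections, it would be invariant under a nonzero translation, which
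is impossible for a nonzero element of $\ell^2$. \qed


\appendix

\section{Regularity in the continuum: proof of Lemma \ref{l.reg}}
\label{a.reg}

By \eqref{e.NLS}, $|\Delta_c\psi_c|\le C\psi_c$. We claim that also
$|\nabla\psi_c|\le C\psi_c$. View $\psi_c$ as a function of $r=|x|$.
For $r\le1$ the claim holds by positivity. For $r\ge1$, the mean value
theorem gives $s\in(r,r+1)$ with
$|\psi_c'(s)|=\psi_c(r)-\psi_c(r+1)\le\psi_c(r)$. Since $\psi_c$
decreases and $s\le2r$,
\[
r^{n-1}|\psi_c'(r)|\le s^{n-1}|\psi_c'(s)|
+\int_r^s\rho^{n-1}|\Delta_c\psi_c|\,d\rho\le Cr^{n-1}\psi_c(r)\, ,
\]
which proves the claim. By the chain rule $U$, $\nabla U$ and
$\Delta_cU$ are bounded, so multiplication by $U$ is bounded on $H^2$.
Now $\psi_c$ and $\Delta_c\psi_c$ are in $L^2$, so $\psi_c\in H^2$.
Then $\Delta_c\psi_c=(\lambda-\frac U{2p+1})\psi_c\in H^2$, and
$\psi_c\in H^4$.

Since $U$ vanishes at infinity, $L$ is a compact perturbation of the
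isomorphism
$\lambda-\Delta_c:H^2_{\rm even}\to L^2_{\rm even}$. It is injective
there by Theorem~\ref{t.gs}, hence an isomorphism. For even $g\in H^2$,
the function $h:=L^{-1}g$ satisfies $\Delta_ch=(\lambda-U)h-g$, so
$\norma h_{H^4}\le C(\norma h_{H^2}+\norma g_{H^2})\le C\norma g_{H^2}$.
\qed


\section{Normalization and optimality}
\label{a.norm}

\subsection{The constants $\beta$ and $m$}

Let $\beta>0$ and $m\in\R$ be arbitrary. Suppose that
$q(t)=\mu^{1/p}u(\omega t)$ solves \eqref{e.KG}, where $u$ is
$2\pi$-periodic and $\sup_{t,j}|u-\psi\cos t|\to0$ as $\mu\to0$. The
last condition follows from the uniform estimate stated in
\cite{BPP10}. Then $v:=\frac1\pi\int_0^{2\pi}u\cos t\,dt$ satisfies,
uniformly in $j$,
\[
v=\psi+o(1)\, ,\qquad
(m-a\Delta_\mu)v=\frac{\beta c_1}\pi\,\psi^{2p+1}+o(1)\, .
\]
Pair the second identity with $\mu^nS\chi$, where
$\chi\in C_c^\infty(\R^n)$, move $\Delta_\mu$ onto $S\chi$, and let
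$\mu\to0$. The Riemann sums converge, and we find
$m\psi_c-a\Delta_c\psi_c=\frac{\beta c_1}\pi\psi_c^{2p+1}$. By
\eqref{e.NLS} this means
$m-a\lambda=(\frac{\beta c_1}\pi-a)\psi_c^{2p}$. Since $\psi_c$ is not
constant, $m=a\lambda$ and $\beta=\pi a/c_1$.

\subsection{The exponent}

The identity $\cos3t=4\cos^3t-3\cos t$ and Wallis' recursion give
$N(u^0)^{(3)}=\frac p{p+2}\psi^{2p+1}$, whose norm is at least
$c\mu^{-n/2}$. For the solution $u=u^0+z$ of Section~\ref{s.eop},
estimates \eqref{e.D} and \eqref{e.z} show that $N(u)-N(u^0)\to0$ in
$X_0$. Finally $A_3z^{(3)}=N(u)^{(3)}$ and $\norma{A_3}\le C\mu^{-2}$.
Therefore $\norma z_{X_2}\ge c\mu^{2-n/2}$ for small $\mu$, and the
first term of \eqref{e.est} has exactly the order
$\mu^{\frac1p-\frac n2+2}$.


\end{document}
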